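\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Res{\operatorname*{Res}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\In{\operatorname{in}}
\newcommand\rad{\operatorname{rad}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cM{\mathcal M}
\newcommand\pa{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact Outgoing Asymptotics for\\ Planar Open Wave-Guide Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
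\maketitle

\begin{abstract}
We study time harmonic scattering in the plane by finitely many open wave-guides
that leave a bounded junction in arbitrary directions. The potential is only
assumed to be real and bounded, and thresholds are allowed. The field is excited
by a compact source, a guided mode or a plane wave. We show that the limiting
absorption solution exists at every frequency. Outside a bounded set it is
exactly the sum of a steepest descent integral of a meromorphic far field pattern
and finitely many residues. This gives asymptotic expansions that are uniform in
all directions, including channels and shadow boundaries, with error at most
$CA^NN!\,r^{-N-1/2}$ after $N$ terms. Optimal truncation therefore leaves an
exponentially small error. For two collinear guides, excited by a source or a
mode, the series diverges at a factorial rate whenever any energy is radiated.
\end{abstract}

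\tableofcontents

\section{Introduction}

In~\cite{E2} Epstein proved that the field scattered by two collinear,
rectangular, open wave-guides has complete asymptotic expansions at infinity,
which are uniform in the direction. The constants in the error terms depend on
the order in an unspecified way. The proof uses a line that cuts the medium into
two translation invariant halves, and it excludes thresholds. In this paper we
find an exact formula for the field of an arbitrary planar network, and deduce
expansions whose errors are controlled at all orders at once.

We first describe the problem. Let $\omega(z)=(\cos z,\sin z)$ for $z\in\bbC$. Fix
directions $\theta_1<\dots<\theta_J<\theta_1+2\pi$, put
$\theta_{j+J}=\theta_j+2\pi$, and let $s_j=x\cdot\omega(\theta_j)$ and
$t_j=x\cdot\omega(\theta_j+\frac\pi2)$. A \emph{network} is an operator
\begin{equation}
 P_k=\Delta+k^2+q(x),\qquad
 q(x)=\sum_{j=1}^J{\bf 1}_{\{s_j>0\}}\,q_j(t_j)\ \text{ outside a compact set},
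\end{equation}
where $q\in L^\infty(\bbR^2)$ and $q_j\in L^\infty(\bbR)$ are real, and the $q_j$
have compact support. Parallel guides pointing the same way are combined into one
$q_j$. By adding empty channels, $q_j=0$, we arrange that the gaps
$\phi_j=\theta_{j+1}-\theta_j$ are less than $\frac\pi2$. The smallest gap is
$\phi_*$.

Let $f$ be a bounded source with compact support. Choose $d$ so that the
exceptional compact set and $\supp f$ lie in $\{|x|<d-1\}$, and
$\supp q_j\subset(1-d,d-1)$. With $D=1+d\cot(\phi_*/2)$, the \emph{sectors} and
\emph{channels}
\begin{equation}
 S_j=\{t_j\ge d,\ t_{j+1}\le-d\},\qquad C_j=\{s_j\ge D,\ |t_j|\le d\}
\end{equation}
cover the complement of a bounded set. We have $q=0$ on $S_j$ and $q=q_j(t_j)$ on
$C_j$. Let $p_j$ be the vertex of $S_j$. Points of $S_j\cup C_j$ are written as
$x=b+r\omega(\theta)$, with $r\ge0$ and $(b,\theta)$ in the compact set
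\begin{equation}
 \cB_j=\{(p_j,\theta):\theta_j\le\theta\le\theta_{j+1}\}\cup
 \{(b,\theta_j): s_j(b)=D,\ |t_j(b)|\le d\}.
\end{equation}

Let $\psi_j^\pm(\eta,t)$ solve $\psi''+(\eta^2+q_j)\psi=0$, with
$\psi_j^\pm=e^{\pm i\eta t}$ for $\pm t\ge d$. The transmission and reflection
coefficients are defined by
\begin{equation}\label{TR}
 T_j(\eta)\psi_j^\mp(\eta,t)=e^{\mp i\eta t}+R_j^\pm(\eta)e^{\pm i\eta t}
 \quad\text{for }\pm t\ge d.
\end{equation}
Channel $j$ has a \emph{threshold} if $\psi_j^+(0,\cdot)$ is bounded. Let $v_{jn}$
be the real orthonormal eigenfunctions of $\pa_t^2+q_j$, with eigenvalues
$\kappa_{jn}^2>0$. The guided modes are $e^{\pm i\xi_{jn}s_j}v_{jn}(t_j)$, where
$\xi_{jn}=\sqrt{k^2+\kappa_{jn}^2}$.

The incoming field $u^{\In}$ is either $0$ or $\chi v$, where $v$ is one of the
following:
\begin{itemize}
\item a plane wave $e^{-ik\omega(z_0)\cdot x}$ with $\theta_l<z_0<\theta_{l+1}$,
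  in which case $\chi=1$ on $S_l$;
\item a mode $e^{-i\xi_{ln}s_l}v_{ln}(t_l)$, in which case $\chi=1$ on
  $S_{l-1}\cup C_l\cup S_l$.
\end{itemize}
The cutoff $\chi$ is smooth. It depends only on the transverse variable in the
two channels bordering the indicated set, and vanishes on all other sectors and
channels. The total field is
\begin{equation}\label{lap}
 u=u^{\In}+\lim_{\epsilon\to0^+}P_{k+i\epsilon}^{-1}\,(f-P_ku^{\In}).
\end{equation}
It does not depend on $\chi$; see Remark~\ref{rmk.cut}. A point source is reduced
to a bounded $f$ by cutting off a local fundamental solution.

Three more objects enter the statement. The first is the plane wave with
direction $\alpha$, continued from $S_j$ into $C_j$:
\begin{equation}
 \Phi_j(\alpha,x)=e^{iks_j\cos(\alpha-\theta_j)}\,
 \psi_j^+(k\sin(\alpha-\theta_j),t_j).
\end{equation}
For $(b,\theta)\in\cB_j$ it satisfies
$\Phi_j(\alpha,b+r\omega(\theta))=e^{ikr\cos(\alpha-\theta)}\Phi_j(\alpha,b)$. The
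second is the steepest descent path, oriented downward,
\begin{equation}
 \Lambda=\{\beta:\ell(\beta)=0\},\qquad \ell(z)=\Re z+\arctan\sinh(\Im z).
\end{equation}
The third is the Fresnel integral
$\Fr(y)=\pi^{-1/2}e^{-i\pi/4}\int_{-\infty}^ye^{i\tau^2}d\tau$.

\begin{theorem}\label{main}
For every network and every $k>0$, the limit~\eqref{lap} exists locally
uniformly. There are meromorphic functions $\sigma_j$ on $\bbC$, and a number
$r_0$, with the following properties. Let
\begin{equation}\label{Fdef}
 F_j(\alpha)=\frac{\sigma_j(\alpha+\pi)-\sigma_j(\alpha-\pi)}{2\pi i},
\end{equation}
and let $x=b+r\omega(\theta)$, with $(b,\theta)\in\cB_j$ and $r\ge r_0$.

{\rm(a) (Exact formula.)} We have
\begin{equation}\label{exact}
 u(x)=\int_{\theta+\Lambda}F_j(\alpha)\Phi_j(\alpha,x)\,d\alpha+
 \sum_{-\pi<\ell(z)-\theta\le\pi}\Res_z\big[\sigma_j(z)\Phi_j(z+\pi,x)\big].
\end{equation}
The sum is finite. If $\sigma_j$ has a pole on $\theta\pm\pi+\Lambda$, then
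$\Lambda$ is indented to the right at the corresponding point.

{\rm(b) (Uniform expansion.)} The real poles $z_\nu$ of $\sigma_j$ are simple, and
there are none unless $u^{\In}$ is a plane wave. Let $c_\nu$ be their residues.
There are constants $c_{ln}^\pm$ such that $u=u_g+u_F+u_{\rad}$, where
\begin{align}
 u_g&=\sum_{l,n}\big(c_{ln}^+e^{i\xi_{ln}s_l}+c_{ln}^-e^{-i\xi_{ln}s_l}\big)v_{ln}(t_l),\\
 u_F&=\sum_{\theta_j-\pi\le z_\nu\le\theta_{j+1}+\pi}c_\nu\,\Phi_j(z_\nu+\pi,x)\,
 \Fr\Big(\sqrt{2kr}\,\cos\frac{z_\nu-\theta}{2}\Big),
\end{align}
with $l=j$ in $C_j$ and $l=j,j+1$ in $S_j$, and where for all $N,m\ge0$
\begin{equation}\label{gevrey}
 \Big|\pa_r^m\Big(e^{-ikr}u_{\rad}-\sum_{n<N}\frac{a_n(b,\theta)}{r^{n+\frac12}}\Big)\Big|
 \le\frac{C_mA^NN!}{r^{N+m+\frac12}}.
\end{equation}
The constants are independent of $N,r,b,\theta$. Each $a_n(p_j,\cdot)$ is analytic
on the closed interval $[\theta_j,\theta_{j+1}]$. The estimate persists, with the
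same $A$, after applying any power of $\pa_\theta$ in $S_j$, or $\pa_{t_j}$ once
in $C_j$.

{\rm(c) (Behavior at a channel.)} With $T_j,R_j^\pm$ evaluated at $k\sin\beta$,
\begin{equation}\label{farrel}
\begin{split}
 F_j(\theta_j+\beta)&=T_jF_{j-1}(\theta_j+\beta)+R_j^+F_j(\theta_j-\beta),\\
 F_{j-1}(\theta_j-\beta)&=T_jF_j(\theta_j-\beta)+R_j^-F_{j-1}(\theta_j+\beta).
\end{split}
\end{equation}
If there are no real poles, then
$a_0=\sqrt{2\pi/k}\,e^{-i\pi/4}F_j(\theta)\Phi_j(\theta,b)$. If in addition channel
$j$ has no threshold, then $F_j(\theta_j)=F_{j-1}(\theta_j)=0$, and
$u_{\rad}=O(r^{-3/2})$ in $C_j$.

{\rm(d) (Sharpness.)} Suppose that there are no real poles. If
$F_j(\theta+\pi)+F_j(\theta-\pi)\ne0$, then
\begin{equation}\label{diverge}
 \limsup_{n\to\infty}\big(|a_n(p_j,\theta)|/n!\big)^{1/n}\ge\frac1{2k}.
\end{equation}
If the only non-empty channels have directions $0$ and $\pi$, then either all the
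$F_j$ vanish, or~\eqref{diverge} holds for all but finitely many $\theta$.
\end{theorem}

Taking $N=\lfloor r/A\rfloor$ in~\eqref{gevrey} gives an error $O(e^{-r/A})$,
uniformly over the whole exterior of a bounded set. Part (d) shows that the factor
$N!$ cannot be improved, already in the geometry of~\cite{E2}.

The closest earlier results concern junctions of two half planes. The solutions
of~\cite{E1,E2} are identified with limiting absorption solutions in~\cite{EM}.
The analysis is extended in~\cite{EGHQR} to piecewise smooth profiles without
thresholds, and the boundary densities are continued analytically. Quinn and
Epstein~\cite[Theorem 3.3]{QE} study Fresnel scattering for such a junction. They
split the field into guided modes and a part with classical outgoing expansions,
treating the exceptional directions separately. (We have seen only part of that
paper.) For general networks with smooth coefficients, in any dimension, radiation
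conditions, uniqueness and limiting absorption are given in~\cite{EM,EMQV}, on the
basis of Vasy's work~\cite{Vasy}. Trapped modes are excluded in~\cite{ABFH} for
bounded profiles, when the angles between branches are at least $\frac\pi2$. Three
particles on a line give a special network with six channels, for which
asymptotics with Fresnel terms are studied in~\cite{BLNO,BBL}. To our knowledge
the exact formula and the bound~\eqref{gevrey} are new even for the two guides
of~\cite{E2}. So are complete uniform expansions for general planar networks with
bounded profiles and thresholds.

The method comes from diffraction by wedges. The contour integrals are
Sommerfeld's~\cite{Som}. The functions $\sigma_j$, and the use of regularity in a
strip as a radiation condition, are due to Malyuzhinets~\cite{Mal};
see~\cite{NAA} for a survey and~\cite{ADKR} for an application to point
interactions. Continuing spectral functions by repeated translation is also
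central in~\cite{CL}. We replace the boundary condition on a face of the wedge by
the scattering matrix of $q_j$. The resulting functional equations are never
solved. They are used as a recursion, which reaches any given point in finitely
many steps, and which gives bounds that are uniform as the absorption tends to
zero. Existence then follows by the contradiction argument of Eidus~\cite{Eid}.

\subsection{Asymptotic Expansions}

The estimate~\eqref{gevrey} will come from the following form of Watson's lemma.

\begin{lemma}\label{watson}
Let $B(w)=\sum b_nw^n$ be holomorphic and bounded in $|w|<2\rho$, and suppose that
$\pa_r^mE(r)=O(e^{-cr})$ for each $m$. Put
\[
 I(r)=\int_{-\rho}^{\rho}e^{-krw^2}B(w)\,dw+E(r),\qquad
 a_n=\Gamma(n+\tfrac12)\,k^{-n-\frac12}\,b_{2n}.
\]
Then $|\pa_r^m(I-\sum_{n<N}a_nr^{-n-1/2})|\le C_mA^NN!\,r^{-N-m-1/2}$. Here $A$
depends only on $k,\rho,c$, and $C_m$ depends in addition only on the bounds for
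$B$ and $E$.
\end{lemma}

\begin{proof}
We may replace $B$ by its even part. Since $|b_{2n}|\le C(2\rho)^{-2n}$,
\[
 \Big|{\bf 1}_{[-\rho,\rho]}(w)B(w)-\sum_{n<N}b_{2n}w^{2n}\Big|\le C(|w|/\rho)^{2N}
 \quad\text{for all }w\in\bbR.
\]
Multiply by $(kw^2)^me^{-krw^2}$, integrate over $\bbR$, and use
$\Gamma(N+m+\frac12)\le C_m2^NN!$. For $E$, use $e^{-cr/2}\le N!(cr/2)^{-N}$ and
$e^{-cr/2}\le C_mr^{-m-1/2}$.
\end{proof}

\subsection{Some Notation}

\begin{enumerate}
\item To $\gamma\in\bbC$ we always associate $\xi=-k\cos\gamma$ and
  $\eta=k\sin\gamma$. We write $\gamma=a+iy$.
\item $[g,h]=gh'-g'h$ is the Wronskian in the variable $t$.
\item A function of $\gamma$ is \emph{tame} if it is entire, $2\pi$-periodic and
  bounded by $\exp(Ce^{|y|})$. An even tame function is an entire function of
  $\xi$ of exponential type.
\item $\|u\|_*=\sup_x e^{-|x|^{1/3}}|u(x)|$.
\item $Z_j=\{z:\theta_j\le\Re z\le\theta_{j+1}\}$.
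\end{enumerate}

\section{Outgoing Estimates for the Functions $\sigma_j$}\label{sec2}

In this section $\Re k>0$ and $\Im k\ge0$. We consider solutions of $P_ku=f$ with
$\|u\|_*<\infty$. For later use we allow $f$ to be a \emph{channel source}. This
means that $f$ is bounded, vanishes on the sectors, and equals
$f_j(t_j)e^{i\mu_js_j}$ on $C_j$, with $\Im\mu_j\ge0$. By interior elliptic
estimates $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and
$\|\nabla u\|_*\le C(\|u\|_*+\|f\|_\infty)$.

We need some standard facts about the transverse problem; see~\cite{DT}. Let
$W_j=[\psi_j^-,\psi_j^+]$, so that $T_j=2i\eta/W_j$.
\begin{itemize}
\item[(J1)] $\psi_j^\pm$, $\pa_t\psi_j^\pm$, $W_j$ and $W_jR_j^\pm$ are entire
  functions of $\eta$ of exponential type.
\item[(J2)] $|T_j|^2+|R_j^\pm|^2=1$ for real $\eta\ne0$, so $T_j$ and $R_j^\pm$
  have no real poles. The zeros of $W_j$ in $\Im\eta>0$ are the points
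  $i\kappa_{jn}$, and they are simple. Also, $W_j(0)=0$ exactly when there is a
  threshold.
\item[(J3)] $W_j=2i\eta+O(1)$ as $|\eta|\to\infty$ in any half plane
  $\Im\eta\ge-c$.
\end{itemize}
To see (J3), note that $m=e^{-i\eta t}\psi_j^+$ solves the Volterra equation
\[
 m(t)=1-\int_t^d\frac{e^{2i\eta(t'-t)}-1}{2i\eta}\,q_j(t')m(t')\,dt'.
\]
Hence $m$ is bounded for $|t|\le d$, $\Im\eta\ge-c$, $|\eta|\ge1$, and
$W_j=2i\eta+\int q_jm\,dt$.

\subsection{The basic estimate}

Let $\Omega_k=\{\gamma:|\Re\gamma|<\pi,\ \Im\xi<0\}$. This set is symmetric under
$\gamma\mapsto-\gamma$, meets each horizontal line in an interval, and is mapped
by $\xi$ onto the lower half plane. If $\Im k>0$, it contains the imaginary axis.
If $k$ is real, it consists of the two half strips $\{\pm y>0,\ -\pi<\pm a<0\}$.

Put $e_z(x)=e^{ik\omega(z)\cdot x}$. For $\theta\in[\theta_j,\theta_{j+1}]$ and
$z\in\theta+\Omega_k$ define
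\begin{equation}\label{sigma}
 \sigma_j(z)=\frac12\int_0^\infty
 \big(u\,\pa_\perp e_z-e_z\,\pa_\perp u\big)(p_j+r\omega(\theta))\,dr,
\end{equation}
where $\pa_\perp$ is the derivative in the direction $\omega(\theta+\frac\pi2)$.
Note that $\sigma_{j+J}(z+2\pi)=\sigma_j(z)$.

\begin{lemma}\label{basic}
The integral~\eqref{sigma} does not depend on $\theta$, and defines a holomorphic
function on $\Sigma_j=[\theta_j,\theta_{j+1}]+\Omega_k$. With
$\delta=\Im(k\cos(z-\theta))>0$,
\begin{equation}\label{basicest}
 \log^+|\sigma_j(z)|\le C\big(e^{|\Im z|}+\delta^{-1/2}\big).
\end{equation}
The constant depends only on the network and on bounds for $|k|$, $\|u\|_*$ and
$\|f\|_\infty$.
\end{lemma}

\begin{proof}
On the ray, $|e_z|+|\nabla e_z|\le\exp(Ce^{|\Im z|}-\delta r)$. Also
$\int_0^\infty e^{r^{1/3}-\delta r}dr\le\exp(C+C\delta^{-1/2})$. This gives
holomorphy and~\eqref{basicest}. For fixed $z$ the allowed $\theta$ form an
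interval, so $e_z$ decays exponentially in the wedge between two allowed rays.
Green's identity in this wedge shows that the two integrals agree.
\end{proof}

If $\Im k>0$, then $\Sigma_j\supset Z_j$. If $k$ is real, then
\begin{equation}\label{Sigma}
 \Sigma_j=\{\Im z>0,\ \theta_j-\pi<\Re z<\theta_{j+1}\}\cup
 \{\Im z<0,\ \theta_j<\Re z<\theta_{j+1}+\pi\}.
\end{equation}

\subsection{The functional equations}

For $(b,\theta)\in\cB_j$ and $\gamma\in\Omega_k$ let
\begin{equation}
 L(\gamma)=\int_0^\infty u(b+r\omega(\theta))e^{-i\xi r}dr,\qquad
 G_b(z)=\sigma_j(z)\Phi_j(z+\pi,b).
\end{equation}

\begin{lemma}\label{FE}
For $\gamma\in\Omega_k$, with $T_j,R_j^\pm$ evaluated at $\eta$,
\begin{equation}\label{fe}
\begin{split}
 \sigma_j(\theta_j-\gamma)&=T_j\,\sigma_{j-1}(\theta_j-\gamma)
   -R_j^+\,\sigma_j(\theta_j+\gamma)+M_j^+(\gamma),\\
 \sigma_{j-1}(\theta_j+\gamma)&=T_j\,\sigma_j(\theta_j+\gamma)
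   -R_j^-\,\sigma_{j-1}(\theta_j-\gamma)+M_j^-(\gamma),
\end{split}
\end{equation}
and
\begin{equation}\label{ray}
 i\eta\,\big(L(\gamma)-E_b(\gamma)\big)=G_b(\theta+\gamma)-G_b(\theta-\gamma).
\end{equation}
If $f_j=0$, then $M_j^\pm$ is a linear combination of $1,T_j,R_j^\pm$ with tame
coefficients, and $E_b$ is even and tame. In general this is true after
multiplication by $\xi-\mu_j$. The bounds are uniform in the sense of
Lemma~\ref{basic}, and in $b$.
\end{lemma}

\begin{proof}
We drop the index $j$ from $s,t,\psi^\pm,T,R^\pm$. The function
$U(\gamma,t)=\int_D^\infty u(s,t)e^{-i\xi s}ds$ is even in $\gamma$. For $|t|\le d$
it satisfies
\begin{equation}\label{ode}
 U''+(\eta^2+q_j)U=h,\qquad
 h=e^{-i\xi D}(\pa_su+i\xi u)(D,t)+\frac{f_j(t)e^{i(\mu_j-\xi)D}}{i(\xi-\mu_j)}.
\end{equation}
Put $A^\pm(\gamma)=\frac12[U,e^{i\eta t}](\pm d)$. Computing~\eqref{sigma} along
the two edges $t=\pm d$ gives
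\begin{equation}\label{edge}
 \sigma_j(\theta_j+\gamma)=A^+(\gamma)+E^+(\gamma),\qquad
 \sigma_{j-1}(\theta_j+\gamma)=A^-(\gamma)+E^-(\gamma).
\end{equation}
Here $E^\pm$ are the integrals over the segments from the vertices to $s=D$, and
so are tame. Since $[U,\psi^\mp]'=-h\psi^\mp$, equation~\eqref{TR} gives
\[
\begin{split}
 A^+(-\gamma)+R^+A^+(\gamma)-TA^-(-\gamma)&=-\tfrac12T\int_{-d}^dh\psi^-dt,\\
 TA^+(\gamma)-A^-(\gamma)-R^-A^-(-\gamma)&=-\tfrac12T\int_{-d}^dh\psi^+dt.
\end{split}
\]
Together with~\eqref{edge}, these are the equations~\eqref{fe}.

If $b=p_j$, then
$G_b(\theta\pm\gamma)=\frac12\int_0^\infty(\pm i\eta u-\pa_\perp u)e^{-i\xi r}dr$.
Thus~\eqref{ray} holds with $E_b=0$. In the channel, let $U_0$ solve~\eqref{ode}
with zero Cauchy data at $t=d$. It is even in $\gamma$, and it is tame (after
multiplication by $\xi-\mu_j$ if $f_j\neq0$). Comparing Cauchy data at $t=d$,
\[
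 i\eta\,(U-U_0)=A^+(\gamma)\psi^+(-\eta,t)-A^+(-\gamma)\psi^+(\eta,t).
\]
Insert~\eqref{edge}. The terms containing $E^+$ add up to an odd tame function,
which is $\eta$ times an even tame function. Since $L=e^{i\xi D}U$,
multiplication by $e^{i\xi D}$ gives~\eqref{ray}.
\end{proof}

\begin{definition}
A solution $u$ is \emph{admissible} if each $\sigma_j$ extends meromorphically to
a neighborhood of $Z_j$, and its poles in $[\theta_j,\theta_{j+1}]$ are simple. It
is \emph{outgoing} if, in addition, $\sigma_j$ has no poles in $Z_j$.
\end{definition}

When $\Im k>0$, every solution with $\|u\|_*<\infty$ is outgoing.

\begin{proposition}\label{cont}
If $u$ is admissible, then each $\sigma_j$ extends meromorphically to $\bbC$,
and~\eqref{fe} holds everywhere.
\end{proposition}

\begin{proof}
All terms in~\eqref{fe} are meromorphic near the imaginary axis, so the equations
hold there. Suppose that every $\sigma_j$ has been extended to a neighborhood of
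$Z_j+[-c,c]$, for some $c\ge0$. The right hand sides of~\eqref{fe} are then
meromorphic near $\{0\le\Re\gamma\le c+\phi_*\}$. They extend every $\sigma_j$ to a
neighborhood of $Z_j+[-c-\phi_*,c+\phi_*]$. Now use induction.
\end{proof}

\subsection{Poles and growth}

We now take $k>0$, $f$ of compact support (so that all $f_j=0$), and $u$
admissible. The modulus of $e^{-ikr\cos(z-\theta)}$ is $e^{-\lambda r}$, where
\begin{equation}
 \lambda(z,\theta)=-\Im\big(k\cos(z-\theta)\big).
\end{equation}

\begin{proposition}\label{poles}
{\rm(i)} All real poles are simple. If no $\sigma_j$ has a pole in
$[\theta_j,\theta_{j+1}]$, then there are no real poles at all.

{\rm(ii)} There is a $Y$ such that, on the set
\[
 \{z:\ \theta_j-\pi\le\ell(z)\le\theta_{j+1}+\pi,\ |\Im z|\ge Y\},
\]
$\sigma_j$ has no poles and $|\sigma_j(z)|\le\exp(Ce^{|\Im z|})$.

{\rm(iii)} Let $\gamma_0=iy$ or $\gamma_0=\pi-iy$, where $k\sinh y=\kappa_{ln}$. The
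corresponding value of $\xi$ is $\xi_0=-\xi_{ln}$ or $\xi_0=\xi_{ln}$. The poles of
$\sigma_l$ at $\theta_l-\gamma_0$ and of $\sigma_{l-1}$ at $\theta_l+\gamma_0$, if
present, are simple; we call them \emph{modal}. There is a constant $c$, denoted
$c_{ln}^-$ or $c_{ln}^+$ in the two cases, such that
\[
\begin{split}
 \Res_{\theta_l-\gamma_0}\big[\sigma_l(z)\Phi_l(z+\pi,x)\big]
   &=c\,e^{i\xi_0s_l}v_{ln}(t_l)\quad\text{on }S_l\cup C_l,\\
 \Res_{\theta_l+\gamma_0}\big[\sigma_{l-1}(z)\Phi_{l-1}(z+\pi,x)\big]
   &=c\,e^{i\xi_0s_l}v_{ln}(t_l)\quad\text{on }S_{l-1}.
\end{split}
\]
If $u$ is outgoing, then $c_{ln}^-=0$.

{\rm(iv)} Let $\theta\in[\theta_j,\theta_{j+1}]$, and let $z$ be a non-real pole of
$\sigma_j$ with $|\ell(z)-\theta|\le\pi$. Then $\lambda(z,\theta)>0$, unless
$\theta$ is an endpoint $\theta_l$ and $z$ is a modal pole of channel $l$.
\end{proposition}

\begin{proof}
(i) By (J2), the coefficients in~\eqref{fe} are regular for real $\gamma$. The
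claim follows by the induction used in Proposition~\ref{cont}.

(ii) Put $\sigma_j^+(\gamma)=\sigma_j(\theta_{j+1}+\gamma)$ and
$\sigma_j^-(\gamma)=\sigma_j(\theta_j-\gamma)$. The equations~\eqref{fe} express
$\sigma_j^-(\gamma)$ and $\sigma_{j-1}^+(\gamma)$ in terms of
$\sigma_j^+(\gamma-\phi_j)$ and $\sigma_{j-1}^-(\gamma-\phi_{j-1})$. It suffices to
bound all the $\sigma_j^\pm(\gamma)$, for large $|y|$, where $\ell(\gamma)\le\pi$
and
\[
 y>0,\ a\ge-\pi\qquad\text{or}\qquad y<0,\ a\ge-\phi_*/2.
\]
Lemma~\ref{basic} gives the bound in the regions
\[
 y\ge1,\ -\pi\le a\le-\phi_*/2\qquad\text{and}\qquad
 y\le-1,\ -\phi_*/2\le a\le3\pi/4,
\]
since there $\theta$ can be chosen so that $\delta\ge k\sin(\phi_*/2)\sinh1$.

At the remaining points we have $\Im\eta=k\cos a\sinh y\ge-k$. Indeed, if $y>0$
then $-\phi_*/2\le a\le\pi-\arctan\sinh y$, and so $\cos a\ge-1/\cosh y$. If $y<0$
then $3\pi/4\le a<3\pi/2$, and so $\cos a<0$. By (J1) and (J3), for large $|y|$ the
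coefficients in~\eqref{fe} are regular at these points and bounded by
$\exp(Ce^{|y|})$. Each use of~\eqref{fe} leaves $y$ fixed and decreases $a$ by an
amount in $[\phi_*,\frac\pi2)$. After a bounded number of steps we reach one of
the two regions above.

(iii) Let $\gamma_0=iy$ or $\pi-iy$, for any $y>0$, so that $\eta_0=ik\sinh y$.
By~\eqref{Sigma}, $\sigma_l(\theta_l+\gamma)$ and $\sigma_{l-1}(\theta_l-\gamma)$ are
regular at $\gamma_0$. By~\eqref{fe} and (J2), $\sigma_l(\theta_l-\gamma)$ and
$\sigma_{l-1}(\theta_l+\gamma)$ have at most simple poles at $\gamma_0$, and only
if $\eta_0=i\kappa_{ln}$ for some $n$.

In that case~\eqref{ray} continues $U$ meromorphically, with at most a simple pole
at $\gamma_0$. Its residue $V$ solves the homogeneous version of~\eqref{ode}.
By~\eqref{edge} we have $[V,e^{i\eta_0t}](d)=[V,e^{-i\eta_0t}](-d)=0$. Hence
$V=c\,v_{ln}/(i\eta_0)$ for some $c$. Write $v_{ln}=v^\pm e^{\pm i\eta_0t}$ for
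$\pm t\ge d$. By~\eqref{edge} again, $\sigma_l$ has residue $cv^+$ at
$\theta_l-\gamma_0$, and $\sigma_{l-1}$ has residue $cv^-$ at $\theta_l+\gamma_0$.
This gives the two formul{\ae}. When $\gamma_0=iy$ the poles lie in $Z_l$ and
$Z_{l-1}$, so $c_{ln}^-=0$ for an outgoing solution.

(iv) If $\lambda(z,\theta)\le0$ and $|\ell(z)-\theta|\le\pi$, then
$z-\theta\in\overline{\Omega_k}$. As $z\notin\Sigma_j$, equation~\eqref{Sigma}
leaves only two possibilities: $\theta=\theta_j$ and $z=\theta_j-\gamma_0$, or
$\theta=\theta_{j+1}$ and $z=\theta_{j+1}+\gamma_0$. Here $\gamma_0=iy$ or $\pi-iy$
with $y>0$. By the proof of (iii), such a pole is modal.
\end{proof}

\begin{remark}
The equations~\eqref{fe} show how the real poles arise. A pole is passed to the
next sector with its residue multiplied by $T_j$, and is reflected in $\theta_j$
with its residue multiplied by $R_j^\pm$. So the terms of $u_F$ are the waves of
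geometrical optics. The non-real poles come from zeros of the $W_j$, that is, from
guided and leaky modes, and from their reflections.
\end{remark}

\section{Asymptotics for Admissible Solutions}\label{sec3}

In this section we prove the following result. The proof occupies the next four
subsections.

\begin{theorem}\label{structure}
Let $k>0$, and let $u$ be an admissible solution of $P_ku=f$, where $f$ has compact
support. Then the conclusions {\rm(a)--(d)} of Theorem~\ref{main} hold, with
$\sigma_j$ given by~\eqref{sigma}. Real poles are absent if no $\sigma_j$ has a pole
in $[\theta_j,\theta_{j+1}]$.
\end{theorem}

We parametrize $\Lambda$ by $w\in\bbR$, where
\begin{equation}\label{w}
 w=\sqrt2\,e^{i\pi/4}\sin\frac\beta2,\qquad \cos\beta=1+iw^2,\qquad
 \frac{d\beta}{dw}=\frac{\sqrt2\,e^{-i\pi/4}}{\cos(\beta/2)}.
\end{equation}

\subsection{The exact formula}

Fix $(b,\theta)\in\cB_j$. The map $\gamma\mapsto\xi$ takes the region
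$\{\Im\gamma<-Y,\ |\ell(\gamma)|<\pi\}$ conformally onto the exterior of an
ellipse, slit along $k+i[0,\infty)$. Let $\cC_-$ be the boundary of this region,
traversed from left to right. Let $\cC$ be the union of $\cC_-$ and its image under
$\gamma\mapsto-\gamma$.

By~\eqref{ray} and Proposition~\ref{poles}(ii), $L$ continues from the lower half
plane to a holomorphic function of $\xi$ in the slit region. It is continuous up to
each side of the slit, and $|\xi L|\le Ce^{C|\xi|}$. Choose $X$ so that the ellipse
lies in $|\xi|<X$. An integration by parts shows that $\xi L$ is bounded on
$\Im\xi=-X$. The Phragm\'en--Lindel\"of theorem, in the two quadrants
$\{\pm\Re\xi\ge X,\ \Im\xi\ge-X\}$, therefore gives
\[
 |\xi L|\le Ce^{C\Im\xi}\quad\text{in the slit region, for }\Im\xi\ge-X.
\]
The constants are uniform on $\cB_j$. Since $u$ is $C^1$, Fourier inversion gives
\[
 u(b+r\omega(\theta))=\lim_{X'\to\infty}\frac1{2\pi}
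 \int_{-X'-iX}^{X'-iX}e^{i\xi r}L\,d\xi\qquad\text{for }r>0.
\]
For $r\ge r_0$, with $r_0$ large, the last estimate lets us deform the line to the
image of $\cC_-$. The term $E_b$ in~\eqref{ray} is an entire function of $\xi$, so
it contributes nothing. As $d\xi=\eta\,d\gamma$, we obtain
\begin{equation}\label{loop}
 u(x)=\frac1{2\pi i}\int_{\theta+\cC}e^{-ikr\cos(z-\theta)}G_b(z)\,dz.
\end{equation}
Apply the residue theorem in the compact set $|\ell(z)-\theta|\le\pi$,
$|\Im z|\le Y$. It replaces $\theta+\cC$ by the difference of the curves
$\theta+\pi+\Lambda$ and $\theta-\pi+\Lambda$, and adds the residues between them.
Since $G_b(\alpha\pm\pi)=\sigma_j(\alpha\pm\pi)\Phi_j(\alpha,b)$, the result
is~\eqref{exact}. This proves (a).

\subsection{Uniform estimates}

We first remove the real poles, using a classical device; compare~\cite{Som,Pauli}.
For real $\vartheta$,
\begin{equation}\label{sommerfeld}
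 \frac1{8\pi i}\int_{\cC}e^{-ikr\cos\gamma}\cot\frac{\gamma-\vartheta}4\,d\gamma
 =e^{-ikr\cos\vartheta}\Fr\Big(\sqrt{2kr}\cos\frac\vartheta2\Big).
\end{equation}
Both sides are analytic in $\vartheta$, so it suffices to check this for
$\pi<\vartheta<3\pi$. The left side then equals
$\frac1{4\pi i}\int_\Lambda e^{ikr\cos\beta}\sec\frac{\beta-\vartheta}2\,d\beta$.
After multiplication by $e^{ikr\cos\vartheta}$, both sides tend to $0$ as
$r\to\infty$. By~\eqref{w}, both have $r$-derivative
$e^{-i\pi/4}\sqrt{k/(2\pi r)}\,\cos\frac\vartheta2\;e^{ikr(1+\cos\vartheta)}$.

Summing over the real poles in $I_j=[\theta_j-\pi,\theta_{j+1}+\pi]$, put
\[
 \widetilde G_b(z)=G_b(z)-\frac14\sum_\nu c_\nu\Phi_j(z_\nu+\pi,b)\cot\frac{z-z_\nu}4 .
\]
Since $I_j$ has length less than $4\pi$, the function $\widetilde G_b$ is
holomorphic and bounded in a fixed neighborhood of $I_j$. Its non-real poles and
residues are those of $G_b$. By~\eqref{sommerfeld}, $u-u_F$ is given
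by~\eqref{loop} with $\widetilde G_b$ in place of $G_b$. For small $\rho$ the
function
\begin{equation}\label{B}
 B(w)=\frac{\widetilde G_b(\theta+\beta(w)+\pi)-\widetilde G_b(\theta+\beta(w)-\pi)}
 {2\pi i}\,\frac{d\beta}{dw}
\end{equation}
is holomorphic and bounded in $|w|<2\rho$, uniformly on $\cB_j$. For $b=p_j$ it is
also analytic in $\theta$, and the same bounds hold for its $\theta$-derivatives.

By compactness it suffices to prove~\eqref{gevrey} for $\theta$ near a fixed
$\bar\theta\in[\theta_j,\theta_{j+1}]$. We use the curves
$\bar\theta\pm\pi+\Lambda$, slightly indented at the finitely many non-real poles
that they meet. We keep them fixed as $\theta$ varies, except that the two central
arcs $|w|\le\rho$ are translated by $\theta-\bar\theta$ and reconnected by short
segments. For $\theta$ near $\bar\theta$ we have
$\lambda(z,\theta)\ge ce^{|\Im z|}$ on these contours, off the central arcs. The
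same bound holds between their ends and the ends of $\theta+\cC$. By
Proposition~\ref{poles}(ii) we may therefore deform $\theta+\cC$ to these contours,
after increasing $r_0$. This produces three kinds of terms.

The central arcs contribute $e^{ikr}\int_{-\rho}^\rho e^{-krw^2}B(w)\,dw$.

The rest of the contours contribute $O(e^{-cr})$, along with all derivatives in $r$
and $\theta$. Indeed, a derivative falls either on the exponential factor or on an
endpoint of a short segment.

Finally there are the residues at a fixed finite set of non-real poles with
$|\ell(z)-\bar\theta|\le\pi$. By Proposition~\ref{poles}(iv) each is $O(e^{-cr})$,
with all derivatives, unless $\bar\theta=\theta_l$ and the pole is a modal pole of
channel $l$. When $\bar\theta=\theta_l$ all of these modal poles are enclosed, and
by Proposition~\ref{poles}(iii) they give exactly the terms of $u_g$ that belong to
channel $l$. The other terms of $u_g$ are $O(e^{-cr})$ for $\theta$ near
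$\bar\theta$.

Thus $e^{-ikr}(u-u_F-u_g)$ has the form treated in Lemma~\ref{watson}, and so do its
$\theta$-derivatives. In the channel the variable $t_j$ enters only through
$\Phi_j(\cdot,b)$ and $v_{jn}$. By (J1), the same argument applies to the first
derivative in $t_j$. This proves (b).

\begin{remark}
Suppose that there are no real poles, and that $\theta+\Lambda$ meets no pole of
$F_j$. The integral in~\eqref{exact} is then
$e^{ikr}\int_{\bbR}e^{-krw^2}B(w)\,dw$, where $B$ is holomorphic near $\bbR$ and is
$O(e^{Cw^2})$ there. So the series in~\eqref{gevrey} is Borel summable, and
$u$ differs from its Borel sum by the finite sum of residues in~\eqref{exact}.
\end{remark}

\subsection{Behavior at the channels}

Evaluate~\eqref{fe} at $\gamma=-\beta-\pi$ and at $\gamma=-\beta+\pi$, and subtract.
In both cases $\eta=k\sin\beta$, and the periodic terms $M_j^\pm$ cancel. This
gives~\eqref{farrel}.

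If there are no real poles, then
\begin{equation}\label{B0}
 B(w)=F_j(\theta+\beta)\,\Phi_j(\theta+\beta,b)\,\frac{d\beta}{dw},
\end{equation}
and the formula for $a_0$ follows from Lemma~\ref{watson}. If channel $j$ has no
threshold, then $W_j(0)\ne0$. Hence $T_j(0)=0$, and~\eqref{TR} gives
$R_j^\pm(0)=-1$. Setting $\beta=0$ in~\eqref{farrel} shows that
$F_j(\theta_j)=F_{j-1}(\theta_j)=0$, so $a_0=0$ in $C_j$. This proves (c). At a
threshold, the leading term in $C_j$ is instead a multiple of
$r^{-1/2}e^{ikr}\psi_j^+(0,t_j)$.

\subsection{Divergence of the series}

Assume that there are no real poles, and let $b=p_j$. As $\beta$ runs over
$[0,\pi)$, the point $w$ runs along a radius of the disk $|w|<\sqrt2$.
By~\eqref{w} and~\eqref{B0}, $B(w)+B(-w)$ continues analytically along this radius.
It is unbounded as $\beta\to\pi$ if $F_j(\theta+\pi)+F_j(\theta-\pi)\ne0$. In that
case $\limsup|b_{2n}|^{1/n}\ge\frac12$, which is~\eqref{diverge}.

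Now suppose that the only non-empty channels have directions $0$ and $\pi$.
By~\eqref{farrel}, the pattern does not change across an empty channel. There are
thus two patterns, $F_+$ for the directions in $(0,\pi)$ and $F_-$ for those in
$(-\pi,0)$. The pattern for $(\pi,2\pi)$ is $F_-(\alpha-2\pi)$. We
rewrite~\eqref{farrel} as
\[
 \begin{pmatrix}F_j(\theta_j+\beta)\\F_j(\theta_j-\beta)\end{pmatrix}
 =\cM_j(k\sin\beta)
 \begin{pmatrix}F_{j-1}(\theta_j+\beta)\\F_{j-1}(\theta_j-\beta)\end{pmatrix},
 \qquad
 \cM_j=\frac1{T_j}\begin{pmatrix}T_j^2-R_j^+R_j^-&R_j^+\\-R_j^-&1\end{pmatrix}.
\]
Here $\det\cM_j=1$. By (J2) and (J3), $\cM_j(\eta)\to I$ as $\eta\to\pm\infty$. Let
$\cM_r$ and $\cM_l$ be the matrices for the directions $0$ and $\pi$.

If~\eqref{diverge} fails for infinitely many $\theta$, then by analyticity one of
$F_\pm$ satisfies $F(\alpha+2\pi)=-F(\alpha)$. Since $\cM_r(k\sin\beta)$ is periodic
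and invertible, both do. Put ${\bf f}_\pm=(F_\pm(\alpha),F_\pm(-\alpha))^T$,
$\eta=k\sin\alpha$, and $K=\operatorname{diag}(1,-1)$. Take $\beta=\alpha$ in the
relation at direction $0$, and $\beta=\alpha-\pi$ in the relation at direction
$\pi$. This gives
\[
 {\bf f}_+=\cM_r(\eta)\,{\bf f}_-,\qquad -K{\bf f}_-=\cM_l(-\eta)K\,{\bf f}_+.
\]
Hence $(I+K\cM_l(-\eta)K\cM_r(\eta))\,{\bf f}_-=0$. The determinant of this matrix
is meromorphic in $\eta$, and tends to $4$ as $\eta\to+\infty$. So $F_\pm\equiv0$.
This proves (d), and completes the proof of Theorem~\ref{structure}.\qed

\section{Uniqueness and Limiting Absorption}\label{sec4}

It remains to show that~\eqref{lap} defines an admissible solution. Throughout this
section $k>0$.

\subsection{Uniqueness}

\begin{theorem}\label{unique}
An outgoing solution of $P_ku=0$ in $\bbR^2$ vanishes identically.
\end{theorem}

\begin{proof}
By Proposition~\ref{poles}, there are no real poles and $c_{jn}^-=0$. For large $R$
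form a closed curve from the segments $\{s_j=R\}\cap C_j$ and circular arcs in the
$S_j$ centered at the $p_j$. The pieces join up because $s_j(p_j)=s_{j+1}(p_j)$. On
each piece the normal derivative is $\pa_r$. As $q$ is real,
$\Im\int\bar u\,\pa_ru=0$ over this curve.

By Theorem~\ref{structure}, $u_{\rad}$ and $\pa_ru_{\rad}$ are $O(R^{-1/2})$. The
functions $u_g$ and $\pa_ru_g$ decay exponentially away from the channels. So the
cross terms tend to zero, as do the products of modes from different channels.
Letting $R\to\infty$, and using the orthonormality of the $v_{jn}$, we get
\[
 2\pi\sum_{j=1}^J\int_{\theta_j}^{\theta_{j+1}}|F_j(\theta)|^2d\theta+
 \sum_{j,n}\xi_{jn}|c_{jn}^+|^2=0.
\]
Thus there are no modal poles, and $F_j\equiv0$. The latter says that each
$\sigma_j$ is $2\pi$-periodic.

We claim that there are no poles at all. The argument singles out the slowest rate
of decay, in the spirit of~\cite{FH}. By periodicity and
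Proposition~\ref{poles}(ii) and (iv), $\sigma_j$ has finitely many poles $z$ modulo
$2\pi$, and each has $\lambda(z,\theta)>0$ for all
$\theta\in[\theta_j,\theta_{j+1}]$. If there are any, let $\lambda_0>0$ be the
minimum of $\lambda$ over all such $j,z,\theta$. Since
$\pa_\theta^2\lambda=-\lambda<0$, any minimizing $\theta$ is an endpoint
$\theta_l$, and the derivative of $\lambda$ into the interval is strictly positive
there.

Write a minimizing pole as $\theta_l-\gamma$ if it belongs to $\sigma_l$, or as
$\theta_l+\gamma$ if it belongs to $\sigma_{l-1}$. In both cases
$\lambda_0=\Im\xi$, and the inward derivative is $\Im\eta$. So $\Im\eta>0$. The
points $\theta_l+\gamma$ for $\sigma_l$, and $\theta_l-\gamma$ for $\sigma_{l-1}$,
give the same value $\lambda_0$ with inward derivative $-\Im\eta<0$. They are
therefore not poles. Now~\eqref{fe} forces $W_l(\eta)=0$. By (J2),
$\eta=i\kappa_{ln}$, so $\xi$ is real and $\lambda_0=0$. This contradiction proves
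the claim.

Formula~\eqref{exact} now shows that $u=0$ outside a bounded set. By unique
continuation for $\Delta+V$, with $V$ bounded, $u\equiv0$.
\end{proof}

\subsection{Estimates as the absorption tends to zero}

For $\epsilon>0$, the operator $P_{k+i\epsilon}$ is invertible on $L^2$. Its inverse
decays exponentially off the diagonal~\cite{CT}, so it also maps bounded functions
to bounded functions.

\begin{theorem}\label{LAP}
Let $f$ be a channel source with $\mu_j\notin(-\infty,-k]$ for all $j$. As
$\epsilon\to0^+$, $P_{k+i\epsilon}^{-1}f$ converges in the norm $\|\cdot\|_*$ to the
unique outgoing solution of $P_kv=f$.
\end{theorem}

The proof rests on a compactness lemma.

\begin{lemma}\label{compact}
Let $f$ be as in Theorem~\ref{LAP}, let $k_n=k+i\epsilon_n$ with
$\epsilon_n\to0^+$, and let $0\le\tau_n\le1$. If $P_{k_n}v_n=\tau_nf$ and
$\sup_n\|v_n\|_*<\infty$, then a subsequence converges in $\|\cdot\|_*$ to an
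outgoing solution at the wave number $k$.
\end{lemma}

\begin{proof}
By elliptic estimates we may assume that $\tau_n\to\tau$ and $v_n\to v$ in
$C^1_{\rm loc}$, with $P_kv=\tau f$. Let $\sigma_j^n$ be the function~\eqref{sigma}
for $v_n$ and $k_n$. It has no poles in $Z_j$, and is meromorphic in $\bbC$ by
Proposition~\ref{cont}. By dominated convergence, $\sigma_j^n$ converges on the
set~\eqref{Sigma} to the function $\sigma_j$ of $v$.

We use the following standard fact. Let $\Pi$ range over a compact family of entire
functions that does not contain $0$. On a fixed disk we then have
$|\Pi(z)|\ge c\prod_i|z-z_i|$, with $c$ and the number of factors uniform.
Consequently, for disks $\mathcal D$ of radius $\delta\le\frac12$ centered in a
fixed compact set,
\begin{equation}\label{mean}
 \frac1{|\mathcal D|}\int_{\mathcal D}\log^+\frac1{|\Pi|}\le C\log\frac1\delta .
\end{equation}

\emph{Step 1: local bounds.} Let $\widetilde W_j$ be $W_j$ with its zero at the
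origin, if any, divided out. Put
\[
 Q_n(\gamma)=\prod_{j=1}^J(k_n\cos\gamma+\mu_j)\,\widetilde W_j(k_n\sin\gamma).
\]
These entire functions converge to a non-zero limit. By Lemma~\ref{FE}, (J1) and
(J2), the coefficients of~\eqref{fe} become entire when multiplied by $Q_n$. They
are then locally bounded, uniformly in $n$.

For $z\in Z_j$, use~\eqref{basicest} with $\theta=\theta_{j+1}$ if $\Im z>0$, and
with $\theta=\theta_j$ if $\Im z<0$. Since $\phi_j<\frac\pi2$ and $\epsilon_n>0$,
\[
 \delta\ge c\,|\Im z|\,\dist(\Re z,\{\theta_j,\theta_{j+1}\}),
\]
with $c$ independent of $n$. So $\delta^{-1/2}$ has a locally integrable majorant,
and $\log^+|\sigma_j^n|$ is bounded in $L^1$ on compact subsets of $Z_j$.
By~\eqref{mean}, each step of the continuation in Proposition~\ref{cont} preserves
this property. Hence $\log^+|\sigma_j^n|$ is bounded in $L^1_{\rm loc}(\bbC)$.

The same induction shows that, on any fixed disk, $\Pi_n\sigma_j^n$ is holomorphic.
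Here $\Pi_n$ is a product of finitely many functions $Q_n(\pm z+c)$, with signs and
real constants independent of $n$. By subharmonicity, $\Pi_n\sigma_j^n$ is bounded
on smaller disks, uniformly in $n$. For the same reason, $\sigma_j^n$ itself is
locally uniformly bounded on any open set in which it has no poles for large $n$.

\emph{Step 2: $v$ is outgoing.} By Step 1 and Vitali's theorem, it suffices to show
that poles of $\sigma_j^n$ cannot accumulate at a point of $Z_j$. Suppose they do.
Then, along a subsequence, the left side of one of the equations~\eqref{fe} has
poles $\gamma_n\to iy$, with $y$ real and $\Re\gamma_n>0$. The functions
$\sigma^n$ on the right side are regular at $\gamma_n$, so $Q_n(\gamma_n)=0$. We
have $k\cosh y+\mu_l\ne0$ by hypothesis. Hence $k_n\sin\gamma_n$ is a zero of some
$\widetilde W_l$. These zeros are isolated, so $k_n\sin\gamma_n=ik\sinh y$ for large
$n$. Therefore
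\[
 (k_n\cos\gamma_n)^2=k_n^2+k^2\sinh^2y
\]
has positive imaginary part. As $k_n\cos\gamma_n\to k\cosh y>0$, it follows that
$\gamma_n\in\Omega_{k_n}$. But the left sides of~\eqref{fe} are holomorphic in
$\Omega_{k_n}$, which is a contradiction.

\emph{Step 3: uniform smallness at infinity.} Fix $\Xi\ge1$ and
$(b,\theta)\in\cB_j$. Let $L_n$ be the transform $L$ of $v_n$. The points
$\gamma\in\Omega_{k_n}$ with $|\xi|\le\Xi+2$ lie in a fixed compact set. On
the part of $\Omega_{k_n}$ near this set, equation~\eqref{ray} and Step 1 give
\[
 |L_n|\le\frac{C}{|\Pi|},\qquad
 \Pi(\gamma)=\Pi_n(\theta+\gamma)\,\Pi_n(\theta-\gamma)\,Q_n(\gamma)\sin\gamma .
\]
As $n$ and $\theta$ vary, $\Pi$ stays in a compact family not containing $0$. The
function $L_n$ is holomorphic in $\Omega_{k_n}$, which contains the disk of radius
$c|\Im\xi|$ about $\gamma$. By subharmonicity and~\eqref{mean}, there are constants
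$C_\Xi$ and $m=m(\Xi)$, independent of $n,b,\theta$, such that
\begin{equation}\label{polybound}
 |L_n|\le C_\Xi|\Im\xi|^{-m}\qquad\text{for }|\Re\xi|\le\Xi,\quad -1\le\Im\xi<0.
\end{equation}

Given $R\ge1$, put $\varepsilon=\frac13R^{-2/3}$ and $M=\exp(\frac23R^{1/3})$. Let
$g(r)=e^{-\varepsilon r}v_n(b+r\omega(\theta))$ for $r>0$, and $g(r)=0$ for
$r\le0$. By concavity, $r^{1/3}-\varepsilon r\le\frac23R^{1/3}$. So
$|g|+|g'|\le CM$ for $r>0$, and therefore
\[
 |g(R)-g(R-r)|\le CM|r|\quad\text{for all }r\in\bbR.
\]
Take a Schwartz function $\varphi$ with integral $1$ and Fourier transform supported
in $[-1,1]$, and let $\varphi_\Xi(r)=\Xi\varphi(\Xi r)$. Then
$|g(R)-\varphi_\Xi*g(R)|\le CM/\Xi$. The Fourier transform of $g$ is $L_n$ on the
line $\Im\xi=-\varepsilon$, so~\eqref{polybound} gives
$|\varphi_\Xi*g|\le C_\Xi\varepsilon^{-m}$. Dividing by $M$,
\[
 e^{-R^{1/3}}\,|v_n(b+R\omega(\theta))|\le\frac C\Xi+\frac{C_\Xi R^{2m/3}}{M},
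\]
where $C$ does not depend on $\Xi$. Choose first $\Xi$ and then $R$ large. We see
that $e^{-|x|^{1/3}}v_n(x)\to0$ as $|x|\to\infty$, uniformly in $n$. Together with
local uniform convergence, this gives $\|v_n-v\|_*\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LAP}]
Let $\epsilon_n\to0^+$ and $v_n=P_{k+i\epsilon_n}^{-1}f$. If $\|v_n\|_*\to\infty$
along a subsequence, apply Lemma~\ref{compact} to $v_n/\|v_n\|_*$. The limit is an
outgoing solution of $P_kv=0$ with $\|v\|_*=1$, contrary to Theorem~\ref{unique}.
So $\|v_n\|_*$ is bounded. By Lemma~\ref{compact}, every subsequence has a further
subsequence converging to an outgoing solution of $P_kv=f$. By
Theorem~\ref{unique} there is only one such solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $f-P_ku^{\In}$ is a channel source. We set $\mu_j=0$ where $f_j=0$. In
the two channels where $\chi$ varies, we have
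$\mu_j=-k\cos(z_0-\theta_j)\in(-k,k)$ for a plane wave, and
$\Im\mu_j=\kappa_{ln}|\sin(\theta_j-\theta_l)|>0$ for a mode. By
Theorem~\ref{LAP} the limit in~\eqref{lap} exists and is outgoing, and $P_ku=f$.

On each sector $u^{\In}$ is a multiple of $e^{-ik\omega(z_0)\cdot x}$, and is
bounded. For a mode, $z_0=\theta_l-iy$ on $S_l$ and $z_0=\theta_l+iy$ on $S_{l-1}$,
where $k\sinh y=\kappa_{ln}$. For this exponential the integral~\eqref{sigma} equals
\[
 \tfrac12\cot\frac{z-z_0}2\;e^{ik(\omega(z)-\omega(z_0))\cdot p_j}.
\]
Its only pole in $Z_j$ is a simple pole at $z_0$, which is real only for a plane
wave. Hence $u$ is admissible, and Theorem~\ref{structure} applies.
\end{proof}

\begin{remark}\label{rmk.cut}
By Theorem~\ref{unique}, $u$ is the only admissible solution of $P_ku=f$ for which
the $\sigma_j$ have the given principal parts in the strips $Z_j$. In particular it
does not depend on $\chi$.
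\end{remark}

\begin{remark}
No planar network has a trapped mode, whatever the angles between its branches.
Indeed, $((k+i\epsilon)^2-k^2)P_{k+i\epsilon}^{-1}$ converges strongly to the
projection onto the $L^2$ null space of $P_k$. By Theorem~\ref{LAP}, this projection
annihilates all bounded functions with compact support. This settles the question
about small angles raised in~\cite{ABFH}, for bounded potentials with the same
wave number in all sectors.
\end{remark}

\section{Concluding Remarks}

Far from the junction, the field of a planar network is determined exactly by one
meromorphic function in each sector. The far field pattern, the guided modes and the
waves of geometrical optics are all read off from these functions. The only
information about a channel that enters the relations between them, apart from
periodic terms, is its one dimensional scattering matrix.

Several things are not proved here. The transmission problem in~\cite{E2} also
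admits abstract data that are only assumed to have asymptotic expansions. Such data
need not be analytic, and are not covered by Theorem~\ref{main}, which treats the
fields produced by compact sources, modes and non-grazing plane waves. The constants
$A$ and $r_0$ depend on the network, the frequency and the data, and we have not
estimated them. For general networks we have proved divergence only when $F_j$ is
not antiperiodic. Finally, the argument uses the plane, a scalar equation, and a
common wave number in all sectors. In higher dimensions, and for Maxwell's
equations, it does not replace the methods of~\cite{EM,EMQV}.

\end{document}
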